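\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Alternating Links in Thickened Surfaces with Boundary]{A Short Proof of the Hyperbolicity Criterion for Alternating Links in Thickened Surfaces with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L\subset F\times I$ be a link with a connected, reduced, alternating diagram on a compact orientable surface $F$ which has boundary and is not a disk. Adams and Chen found four conditions on the diagram that together are equivalent to hyperbolicity of the exterior of $L$. We give a short proof of their theorem. One count of corners in the checkerboard decomposition of $F\times I$ treats spheres, disks, annuli and tori together. Three of the conditions make every term of the count nonpositive, and the fourth is needed only in the case of equality.
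\end{abstract}

\maketitle

\section{Introduction and Statement of the Theorem}

A link in a compact 3-manifold is \emph{hyperbolic} when its complement carries a complete metric of curvature $-1$. Thurston showed that this is a topological matter, decided by the presence of essential spheres, disks, annuli and tori. For alternating links it can often be decided from a diagram.

Menasco \cite{Men84} did this for links in $S^3$. Adams et al.\ \cite{Aetal} treated thickened closed surfaces, and Howie and Purcell \cite{HP} treated closed projection surfaces in more general manifolds. Adams and Chen \cite{AC} then settled the case of thickened surfaces with boundary, where new essential annuli appear. Our purpose is to give a simpler proof of their criterion.

Throughout, $F$ is a compact, connected, orientable surface with $\partial F\neq\emptyset$ which is not a disk, and $H=F\times I$ with $I=[0,1]$. A link $L\subset H$ has diagram $D\subset F$ and exterior $M=H\setminus\operatorname{int}N(L)$.

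\begin{definition}
The manifold $M$ is \emph{tg-hyperbolic} if, with its boundary tori deleted, it has a complete hyperbolic metric of finite volume in which the remaining boundary is totally geodesic.
\end{definition}

\begin{definition}
Regard $D$ as a 4-valent graph. It is \emph{alternating} if every edge has one over end and one under end. It is \emph{reduced} if no disk in $F$ has boundary meeting $D$ transversely in a single crossing and nowhere else. It is \emph{weakly prime} if no disk in $F$ whose boundary meets $D$ transversely in two points contains a crossing.

A \emph{region} is a component of $F\setminus D$. We call it a \emph{disk} if it is an open disk, and a \emph{collar} if it is a half-open annulus bounded by a component of $\partial F$. Near a crossing, $D$ divides $F$ into four \emph{quadrants}.
\end{definition}

\subsection{The hyperbolicity criterion}
The following is Theorem 1.6 of \cite{AC}.

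\begin{theorem}[Adams--Chen]\label{thm-main}
Suppose $D$ is connected, reduced and alternating, and has a crossing. Then $M$ is tg-hyperbolic if and only if all of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $D$ is weakly prime;
\item every region is a disk or a collar;
\item every edge of $D$ has a disk region on at least one side;
\item no simple closed curve $\alpha\subset F$ meets $D$ in a nonempty set consisting only of crossings, in such a way that at each of them $\alpha$ runs through two opposite quadrants and the other two quadrants lie in collars.
\end{enumerate}
\end{theorem}

Adams and Chen write ``annulus'' where we write ``collar.'' They take (ii) to imply that all regions become disks when $\partial F$ is capped off, so the meaning is the same. Proposition \ref{prop-necessary} shows that an annular region of any other kind prevents tg-hyperbolicity.

The proof in \cite{AC} uses Menasco's bubbles and takes the surfaces one type at a time. It rests on a series of lemmas about trivial intersection curves, a primeness theorem deduced from \cite{Aetal}, case analyses of ``forks'' for disks, punctured disks and annuli, and a procedure for resolving a self-intersecting curve. Here a single count, Lemma \ref{lem-count}, shows that a well-chosen essential surface is tiled by squares of two kinds. An innermost disk excludes the first kind, and a surface made of the second kind violates (iv). We assume no result on the primeness or hyperbolicity of alternating links.

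The tools come from earlier work. The decomposition is that of Thurston and Menasco \cite{Men83}, extended to closed surfaces in \cite{HP}. Lemma \ref{lem-normal} is the usual normalization, and the count is the right-angled case of the combinatorial area of Casson and Lackenby \cite{Lac}; see also \cite{FG}. The closest precedents are \cite{HP} and the treatment of punctured surfaces by Purcell and Tsvietkova \cite{PT}, both for closed projection surfaces. Lemma \ref{lem-circles} follows Menasco's meridian lemma \cite{Men84}. The tubing in Lemma \ref{lem-slopes}, the intersection pattern reached in Proposition \ref{prop-none} and the surfaces used in Proposition \ref{prop-necessary} all appear in \cite{AC}, which also suggests adapting \cite{HP} to surfaces with boundary in order to bound volumes. What we add is the observation that (iii) is just what makes the count work along $\partial F$, together with short arguments for both directions of (iv).

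\subsection{Quoted results and organization}
A sphere in $M$ is \emph{essential} if it bounds no ball, a disk if its boundary bounds no disk in $\partial M$, and an annulus or torus if it is incompressible and not boundary-parallel. We quote three theorems. The last is used only for the necessity of (i).

\begin{theorem}[Thurston \cite{Thu}]\label{thm-thurston}
The manifold $M$ is tg-hyperbolic if and only if it contains no essential sphere, disk, annulus or torus.
\end{theorem}

\begin{theorem}[Waldhausen {\cite[\S 3]{Wal}}]\label{thm-product}
Let $S$ be a closed orientable surface of positive genus. Then $S\times I$ is irreducible, and every properly embedded disk, incompressible annulus or incompressible torus in it that misses $S\times\{1\}$ is parallel into $S\times\{0\}$.
\end{theorem}

\begin{theorem}[Bankwitz; see \cite{MT}]\label{thm-knotted}
A reduced alternating knot diagram on $S^2$ with at least one crossing does not represent the unknot.
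\end{theorem}

We also use three elementary facts about an irreducible orientable 3-manifold (see \cite{Hat}). A compressible torus in it bounds a solid torus or lies in a ball. If a boundary torus compresses, the manifold is a solid torus. If the boundary is incompressible, essential annuli are $\partial$-incompressible. Since $\partial M$ is disconnected, the second fact shows that $\partial N(L)$ is incompressible whenever $M$ is irreducible.

Section \ref{sec-faces} sets up the decomposition and carries out the count. Section \ref{sec-proof} proves both directions of Theorem \ref{thm-main}, and Section \ref{sec-apps} records two consequences of the argument.

\section{Faces and Intersection Curves}\label{sec-faces}

Near each crossing $c$, choose polar coordinates $(r,\theta)$ in which the overpass is $\theta=0,\pi$ and the underpass is $\theta=\pm\pi/2$. Choose a smooth function $h\colon F\setminus\{\text{crossings}\}\to(0,1)$ with
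\[
h=\tfrac12+\tfrac14\cos 2\theta
\]
near each crossing, and let $X\subset H$ be the closure of its graph. Taking the closure adds a \emph{crossing arc} $\{c\}\times[\frac14,\frac34]$ for each $c$. Over each edge of $D$ lies an arc of $X$, called a \emph{strand}, and we may take $L$ to be the union of the strands. Let $G$ be the union of $L$ and the crossing arcs. Over each region lies a component of $X\setminus G$, called a \emph{face}. Two sheets of $X$ meet along each strand. Four meet along each crossing arc, one from each quadrant.

Cutting $H$ along $X$ leaves an upper part $P_+$ and a lower part $P_-$. Each is a copy of $F\times I$. One end, which we call $F_\pm$, comes from $X$, and the rest of the boundary comes from $\partial H$. Near a crossing, $P_+$ meets each level $t\in(\frac14,\frac34)$ in the two sectors where $h\le t$, and these are centered on the two halves of the underpass. So $F_+$ contains two copies of the crossing arc, which join the two halves of the underpass to the overpass. This gives the following picture.

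\begin{itemize}
\item[$(*)$] On $F_+$, the graph $G$ appears as a copy of $D$. The two copies of the crossing arc at $c$ form the underpass of this copy, and their top ends meet at $c$. Since $D$ is alternating, each edge, oriented from its over end to its under end, consists of a strand followed by one copy of a crossing arc.
\end{itemize}

The same holds on $F_-$, with over and under exchanged and top replaced by bottom. For the rest of this section we assume (i), (ii) and (iii).

\begin{definition}
An \emph{obstruction} is a properly embedded surface $\Sigma\subset H$, meeting $N(L)$ in meridian disks if at all, such that $\Sigma\cap M$ is an essential sphere, disk, annulus or torus in $M$. We put $\Sigma$ in general position with respect to $X$. Its points on $L$ are \emph{punctures}, and its points on crossing arcs are \emph{saddles}.
\end{definition}

Suppose an obstruction exists. Choose one, $\Sigma$, with the following priorities:
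\begin{enumerate}
\item $\chi(\Sigma\cap M)$ is as large as possible;
\item there are as many punctures as possible;
\item there are as few saddles as possible;
\item $\Sigma$ meets the faces in as few components as possible.
\end{enumerate}
By (1), $M$ is irreducible if $\chi(\Sigma\cap M)\le1$, and $\partial M$ is also incompressible if $\chi(\Sigma\cap M)=0$.

Let $\Gamma_\pm$ be the trace of $\Sigma$ on $F_\pm$. It consists of disjoint circles and properly embedded arcs, which cross $D$ at saddles and punctures.

\begin{lemma}\label{lem-normal}
No disk $E\subset F_\pm$ with interior disjoint from $D$ is bounded by a circle of $\Gamma_\pm$, or by a subarc of $\Gamma_\pm$ together with an arc lying in $\partial F_\pm$ or in the interior of an edge of $D$.
\end{lemma}

\begin{proof}
Take $E$ innermost, so that it meets $\Sigma$ only in the given circle or subarc. Suppose the subarc ends at a saddle. By $(*)$, its other end is a saddle on the same crossing arc or a puncture on the adjoining strand. Push $\Sigma$ across $E$. In the first case this cancels two saddles. In the second it slides the puncture along $L$ past the end of the crossing arc, removing one saddle. Both contradict (3).

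In all other cases, surger $\Sigma\cap M$ along $E\cap M$. If it is a sphere or a disk, one of the resulting surfaces is an essential surface of the same kind. If it is an annulus or a torus, then it is incompressible and $\partial$-incompressible, so one of the resulting surfaces is isotopic to it. The new obstruction has no new saddles and meets the faces in fewer components, contradicting (3) or (4).
\end{proof}

\begin{lemma}\label{lem-meets}
The surface $\Sigma$ has a saddle or a puncture.
\end{lemma}

\begin{proof}
Let $Z$ be the union of $G$ and the disk faces. If $\Sigma$ misses $G$, then it misses $Z$ by Lemma \ref{lem-normal}. Now $H$ collapses onto $X$, and by (ii), $X$ collapses onto $Z$ along the collar faces. So $H$ is a regular neighborhood of $Z$, and $H\setminus Z\cong\partial H\times[0,1)$. By Theorem \ref{thm-product}, a surface in this product is not an obstruction.
\end{proof}

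Cutting $\Sigma$ along $X$ divides it into connected \emph{pieces}, each properly embedded in $P_+$ or $P_-$.

\begin{lemma}\label{lem-count}
The surface $\Sigma$ is an annulus or torus with no punctures. Every piece is a disk that meets $F_\pm$ in either
\begin{enumerate}[label=(\alph*)]
\item a circle that crosses $D$ four times and bounds a disk in $F_\pm$, or
\item a single arc that crosses $D$ twice.
\end{enumerate}
\end{lemma}

\begin{proof}
For a piece $Q$, let $k(Q)$ be the number of corners of $Q\cap M$. Along $Q\cap F_\pm$, each saddle and each endpoint of an arc gives one corner, and each puncture gives two. Corners fit together in fours in the interior of $\Sigma\cap M$ and in pairs on its boundary. Therefore
\begin{equation}\label{eq-count}
0\le\chi(\Sigma\cap M)=\sum_Q\Big(\chi(Q)-\frac{k(Q)}4\Big).
\end{equation}
Since $\Sigma$ is connected and meets $X$, every piece meets $F_\pm$. So only a disk could give a positive term. Let $Q$ be a disk.

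Suppose $Q\cap F_\pm$ is a circle $\gamma$. Then $\gamma$ is null-homotopic in $P_\pm$, so it bounds a disk $\Delta\subset F_\pm$ and crosses $D$ an even number of times. Regions are $\pi_1$-injective, by (ii) and because $F$ is not a disk. Hence if $\gamma$ missed $D$, it would bound a disk in its region. If $\gamma$ crossed $D$ twice, then by (i), $D\cap\Delta$ would be an arc in one edge. Lemma \ref{lem-normal} forbids both, so $\gamma$ crosses $D$ at least four times.

Otherwise $Q\cap F_\pm$ consists of arcs, which end in collars. Such an arc cannot miss $D$, since it would then cut a disk off a collar, contrary to Lemma \ref{lem-normal}. By (iii), it cannot cross $D$ just once. So each arc has two endpoints and crosses $D$ at least twice.

Thus $k(Q)\ge4$, with equality only if $Q$ has no punctures and is of type (a) or (b). It follows that every term of \eqref{eq-count} is zero. In particular $\chi(\Sigma\cap M)=0$, and every piece with a corner is an unpunctured disk of type (a) or (b). Any piece adjacent to such a disk also has a corner, and some piece has a corner by Lemma \ref{lem-meets}. Since $\Sigma$ is connected, they all do.
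\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We first eliminate the two types of piece, keeping the assumptions and the surface $\Sigma$ of Section \ref{sec-faces}.

\begin{lemma}\label{lem-circles}
No piece is of type (a).
\end{lemma}

\begin{proof}
By symmetry, suppose there is one in $P_+$. Choose such a piece $Q$ whose boundary $\gamma$ bounds an innermost disk $\Delta\subset F_+$, so that $\Delta\cap\Gamma_+=\gamma$. With the orientations of $(*)$, two edges enter each crossing and two leave it. Hence $D$ enters $\Delta$ at two of the four points of $\gamma\cap D$. Let $q$ be one of them, and follow the edge forward from $q$.

The edge cannot return to $\gamma$ before reaching a crossing. If it did, it would divide $\Delta$ into two disks. By parity, the other two points of $\gamma\cap D$ would lie on one of them. Since $D$ is connected, the other disk would violate Lemma \ref{lem-normal}.

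So we reach a crossing $c\in\Delta$, and by $(*)$, $q$ is the highest saddle on the crossing arc at $c$. Continue through $c$ along the other copy of the crossing arc. The first point of $\Gamma_+$ that we meet is the other copy $q'$ of the same saddle. The path $\delta$ from $q$ to $q'$ is therefore a properly embedded arc in $\Delta$.

The sphere $Q\cup\Delta$ bounds a ball in $P_+$, which contains no other piece because $\Delta$ is innermost. In this ball, choose a disk bounded by $\delta$ and an arc in $Q$. Regluing $H$ folds $\delta$ in half and produces a disk $E$ with $E\cap\Sigma=\partial E$. The link crosses $E$ once, at the top of the crossing arc.

Since $\partial M$ is incompressible, meridians are nontrivial in $\pi_1(M)$. So $\partial E$ is essential in $\Sigma$, and surgery on $\Sigma$ along $E$ gives surfaces that meet $M$ in incompressible annuli. Let $A$ be one of these annuli. If $\Sigma$ is an annulus, then $A$ joins $\partial H$ to $\partial N(L)$, so it is essential. If $\Sigma$ is a torus, then $\partial A$ divides a torus of $\partial N(L)$ into two annuli, and $\Sigma$ is isotopic to the union of $A$ with one of them. Were $A$ parallel to that one, $\Sigma$ would bound a solid torus. Were it parallel to the other, $\Sigma$ would be boundary-parallel. So $A$ is again essential.

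In both cases we have an obstruction with more punctures than $\Sigma$ and the same Euler characteristic in $M$, contradicting priority (2).
\end{proof}

\begin{proposition}\label{prop-none}
If (i)--(iv) hold, there is no obstruction.
\end{proposition}

\begin{proof}
Otherwise choose $\Sigma$ as above. Every piece is of type (b), so it meets the faces in three consecutive arcs: a \emph{leg} from $\partial H$ to a saddle, a \emph{span} from a saddle to a saddle, and another leg. Hence legs and spans alternate around each saddle. The two legs at a saddle leave through opposite quadrants, and these lie in collars because the legs reach $\partial H$. The two spans leave through the other two quadrants, which lie in disks by (iii).

Define a graph $\Lambda$ embedded in $F$ as follows. It has a vertex in each disk region. For each crossing with two opposite quadrants in collars, it has an edge running through the other two quadrants. The spans join up into circles, and each circle traces a closed walk in $\Lambda$. The walk never backtracks, since a span with both ends in the same quadrant would violate Lemma \ref{lem-normal}. So $\Lambda$ contains an embedded cycle, and this is a curve forbidden by (iv).
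\end{proof}

Next we deal with annuli that meet $\partial N(L)$ in curves other than meridians.

\begin{lemma}\label{lem-slopes}
If there is no obstruction, then $M$ is tg-hyperbolic.
\end{lemma}

\begin{proof}
The manifold $M$ is irreducible, has incompressible boundary, and contains no essential torus. By Theorem \ref{thm-thurston}, it remains to exclude an essential annulus $A$ that meets $\partial N(L)$. Let $U$ be a regular neighborhood of the union of $A$ and the tori of $\partial N(L)$ that it meets.

Suppose $A$ joins a torus $T\subset\partial N(L)$ to $\partial H$. Then $U\cong T\times I$, and its frontier is an incompressible annulus with boundary on $\partial H$. This is not an obstruction, so it is boundary-parallel through a solid torus. The solid torus is not $U$, so it is the rest of $M$, and $M\cong T\times I$. But then the product of a meridian with $I$ gives an obstruction.

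Suppose instead that $\partial A\subset\partial N(L)$. The frontier of $U$ consists of tori, and one of them, $T'$, separates $A$ from $\partial H$. It contains a curve $\mu$ that is parallel in $U$ to a component of $\partial A$. Since $\mu$ is nontrivial in $\pi_1(M)$, the torus $T'$ lies in no ball. Since both sides of $T'$ meet $\partial M$, it bounds no solid torus. So $T'$ is incompressible, and hence boundary-parallel. By Theorem \ref{thm-product}, the product region cannot contain $A$, so $T'$ is parallel to $\partial H$. Then $\mu$ lies on an incompressible annulus joining $\partial N(L)$ to $\partial H$, which we have just excluded.
\end{proof}

Finally we prove the converse, assuming only that $D$ is as in the first sentence of Theorem \ref{thm-main}.

\begin{proposition}\label{prop-necessary}
If $M$ is tg-hyperbolic, then (i)--(iv) hold.
\end{proposition}

\begin{proof}
By Theorem \ref{thm-thurston}, $M$ has no essential disk and every incompressible annulus is boundary-parallel. In particular, meridians are nontrivial in $\pi_1(M)$, so any annulus with a meridian in its boundary is boundary-parallel.

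(i) Let $\Delta\subset\operatorname{int}F$ be a disk whose boundary crosses $D$ twice, and let $B=\Delta\times[\epsilon,1-\epsilon]$ for small $\epsilon$. The annulus $\partial B\cap M$ is boundary-parallel. The product region lies in $B$, because the other side contains $\partial H$. So $L\cap B$ is one unknotted arc, and closing up $D\cap\Delta$ in $S^2$ gives an alternating diagram of the unknot. This diagram is reduced, because a circle meeting it in just one crossing could be pushed into $\Delta$. By Theorem \ref{thm-knotted}, $\Delta$ contains no crossing.

(ii) A region that is neither a disk nor a collar contains two components of $\partial F$, or has positive genus, or has at least two ends. Accordingly, let $\beta$ be an arc in it joining two components of $\partial F$, a nonseparating circle in it, or a circle parallel to one end. In each case $\beta$ does not separate $F$; in the last this is because $D$ is connected. So $\beta\times I$ is an essential disk or annulus in $M$, a contradiction.

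(iii) If an edge has collars on both sides, some properly embedded arc $\beta\subset F$ crosses $D$ once. Then $(\beta\times I)\cap M$ is an annulus joining a meridian to $\partial H$. It is not boundary-parallel, a contradiction.

(iv) Suppose $\alpha$ is such a curve. By (iii), it runs only through disk regions. It does not bound a disk in $F$, since that disk would contain a collar. Lift $\alpha$ to a circle in $X$ passing through the midpoints of the crossing arcs at its crossings. At each of these midpoints attach two legs, one in each remaining quadrant, running disjointly across the collar faces to $\partial H$. Call the resulting graph $\Theta\subset X$.

On $F_\pm$, the graph $\Theta$ appears as disjoint properly embedded arcs $\lambda$, each made of a leg, an arc of $\alpha$ and a leg. The rectangles $\lambda\times I\subset P_\pm$ fit together, two along each edge of $\Theta$ and four around each midpoint. They form a properly embedded surface $S\subset H\setminus L$ that deformation retracts to the lift of $\alpha$. So $S$ is a $\pi_1$-injective annulus or M\"obius band.

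If $S$ is an annulus, it is parallel into $\partial H$, so all of $L$ lies on one side of it. This is impossible, since some crossing arc crosses $S$ exactly once. If $S$ is a M\"obius band, the frontier of its regular neighborhood is an incompressible annulus with boundary on $\partial H$. One side of this annulus contains $\partial N(L)$, and the other is a solid torus around which it winds twice. So it is not boundary-parallel, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The conditions are sufficient by Proposition \ref{prop-none} and Lemma \ref{lem-slopes}, and necessary by Proposition \ref{prop-necessary}.
\end{proof}

\section{Applications and Further Directions}\label{sec-apps}

The graph $\Lambda$ makes (iv) easy to check. Assume (ii) and (iii). A curve forbidden by (iv) traces a closed walk in $\Lambda$ with no repeated edge, and every embedded cycle of $\Lambda$ is such a curve. So (iv) says exactly that $\Lambda$ is a forest.

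Lemma \ref{lem-count} does not use (iv). Hence (i)--(iii) alone imply that $M$ is irreducible, has incompressible boundary, and contains no essential annulus bounded by two meridians.

Adams and Chen also prove a theorem about links near essential surfaces in other 3-manifolds \cite[Theorem 1.8]{AC}, and they ask for volume bounds. We have not treated either. Since the volume bounds of \cite{HP} start from the same decomposition, the one in Section \ref{sec-faces} may be useful for the second problem.

\begin{thebibliography}{99}

\bibitem{Aetal}
C.~Adams, C.~Albors-Riera, B.~Haddock, Z.~Li, D.~Nishida, B.~Reinoso, and L.~Wang.
\newblock Hyperbolicity of links in thickened surfaces.
\newblock {\em Topology Appl.}, 256:262--278, 2019.

\bibitem{AC}
C.~Adams and J.~Chen.
\newblock Hyperbolicity of alternating links in thickened surfaces with boundary.
\newblock arXiv:2309.04999, 2023.

\bibitem{FG}
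D.~Futer and F.~Gu\'eritaud.
\newblock Angled decompositions of arborescent link complements.
\newblock {\em Proc. London Math. Soc.}, 98:325--364, 2009.

\bibitem{Hat}
A.~Hatcher.
\newblock Notes on basic 3-manifold topology, 2007.

\bibitem{HP}
J.~A. Howie and J.~S. Purcell.
\newblock Geometry of alternating links on surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 373:2349--2397, 2020.

\bibitem{Lac}
M.~Lackenby.
\newblock Word hyperbolic Dehn surgery.
\newblock {\em Invent. Math.}, 140:243--282, 2000.

\bibitem{Men83}
W.~Menasco.
\newblock Polyhedra representation of link complements.
\newblock In {\em Low-dimensional topology}, Contemp. Math. 20, pages 305--325. Amer. Math. Soc., 1983.

\bibitem{Men84}
W.~Menasco.
\newblock Closed incompressible surfaces in alternating knot and link complements.
\newblock {\em Topology}, 23:37--44, 1984.

\bibitem{MT}
W.~Menasco and M.~Thistlethwaite.
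\newblock A geometric proof that alternating knots are non-trivial.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 109:425--431, 1991.

\bibitem{PT}
J.~S. Purcell and A.~Tsvietkova.
\newblock Standard position for surfaces in link complements in arbitrary 3-manifolds.
\newblock arXiv:2205.06368, 2022.

\bibitem{Thu}
W.~P. Thurston.
\newblock Three dimensional manifolds, Kleinian groups and hyperbolic geometry.
\newblock {\em Bull. Amer. Math. Soc.}, 6:357--381, 1982.

\bibitem{Wal}
F.~Waldhausen.
\newblock On irreducible 3-manifolds which are sufficiently large.
\newblock {\em Ann. of Math.}, 87:56--88, 1968.

\end{thebibliography}
\end{document}
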